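\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathsf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Sums of intersecting complemented subspaces]
{When is the sum of intersecting complemented subspaces complemented?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feshchenko's spectral radius condition for the complementability of a sum of
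complemented subspaces forces the subspaces to be linearly independent.
We remove this restriction, in every Banach space and with the same sharp constant.
More generally, we find a necessary and sufficient condition for two-parameter
pairwise bounds to guarantee complementability, apart from certain boundary cases.
We give a formula for a projection onto the sum, an optimal error estimate, and
versions modulo compact sets and inessential operators.
As an application, for every $1\leqslant p\leqslant\infty$ we determine exactly which
bounds on the pairwise $\psi'$-dependence of $\sigma$-algebras make the sum of
marginal subspaces of $L^p$ complemented. This disproves a conjecture of Feshchenko.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums of complemented subspaces}
Let $X$ be a real or complex Banach space. A subspace of $X$ is complemented if it is
the range of a bounded linear projection. Let $P_1,\dots,P_n$, $n\geqslant2$, be such
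projections, with ranges $X_1,\dots,X_n$. The sum $X_1+\dots+X_n$ may fail to be
complemented, or even closed.

Given numbers $\eps_{ij}\geqslant0$, $i\ne j$, let $E$ be the matrix with these
off-diagonal entries and zero diagonal, and let $r(E)$ be its spectral radius.
Our starting point is the main result of \cite{F16}.

\begin{thmA}[{\cite[Theorems 2.1 and 2.3]{F16}}]
Suppose that
\begin{equation}\label{eq:old}
\|P_ix\|\leqslant\eps_{ij}\|x\|,\qquad x\in X_j,\quad i\neq j,
\end{equation}
and $r(E)<1$. Then $X_1,\dots,X_n$ are linearly independent, and
$I-(I-P_1-\dots-P_n)^N$ converges in norm to the projection onto their sum along
$\bigcap_i\ker P_i$. For each $E$ with $r(E)\geqslant1$ there is a system satisfying
\eqref{eq:old} whose sum is not complemented.
\end{thmA}

\subsection{}
If $X_i\cap X_j\neq\{0\}$ for a single pair, then
$r(E)^2\geqslant\eps_{ij}\eps_{ji}\geqslant1$. So Theorem A misses even commuting
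projections with overlapping ranges. For orthogonal projections in a Hilbert space,
a theorem of Kassabov \cite{K11} does allow intersections.

\smallskip\noindent\textbf{Question 1:}
\textit{Can intersections be allowed in an arbitrary Banach space, keeping the
condition $r(E)<1$?}\smallskip

They can. It is enough that for every $x\in X_j$ there be $v\in X_i\cap X_j$ with
\begin{equation}\label{eq:new}
\|P_ix-v\|\leqslant\eps_{ij}\|x\|,\qquad \|x-v\|\leqslant\|x\|.
\end{equation}
Condition \eqref{eq:old} is the choice $v=0$. Nothing is assumed about the norms
$\|P_i\|$, and $v$ need not depend linearly on $x$.

\subsection{}
The second inequality in \eqref{eq:new} cannot be weakened to
$\|x-v\|\leqslant\beta\|x\|$ with any $\beta>1$ unless the condition on $E$ is changed.

\smallskip\noindent\textbf{Question 2:}
\textit{Exactly which bounds on the two norms in \eqref{eq:new} guarantee that the
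sum is complemented?}\smallskip

We allow an equivalent norm on each $X_j$ and answer this in terms of products of
$n$ explicit matrices. When all pairs obey the same bounds $\eps$ and $\beta$, the
answer is
\[
\eps(1+\beta+\dots+\beta^{n-2})<1 .
\]

\subsection{}
The first application of Theorem A in \cite{F16} concerns marginal subspaces of $L^p$.
It is conjectured there that $r(E)<1$ remains sharp for them.

\smallskip\noindent\textbf{Question 3:}
\textit{What is the sharp condition for marginal subspaces?}\smallskip

The sharp condition turns out to be combinatorial, and it can hold with $r(E)$
arbitrarily large.

\subsection{}
Section \ref{s:main} treats Questions 1 and 2. The results are
Theorems \ref{t:main}--\ref{t:sharp}, and their proofs occupy
Subsections \ref{ss:p0}--\ref{ss:p3}. Question 3 is answered by
Theorem \ref{t:marg} in Section \ref{s:marg}.

\subsection{Notation}
The scalar field is $\mathbb K$. Operators and projections are bounded and linear.
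Inequalities between real vectors are coordinatewise, $\one$ is the vector of ones,
and $|a|=\sum_j|a_j|$. We write
\[
Q_i=I-P_i,\qquad A=P_1+\dots+P_n,\qquad Y=X_1+\dots+X_n .
\]

\section{On sums of complemented subspaces}\label{s:main}

Let $B_j$ be the closed unit ball of an equivalent norm on $X_j$. We call the balls
\emph{standard} if all these norms are the norm of $X$. Our hypothesis is
\begin{equation}\label{eq:H}
Q_iB_j\subset\beta_{ij}B_j+\eps_{ij}B_i,\qquad i\neq j,
\end{equation}
where $\beta_{ij}\geqslant1$ and $\eps_{ij}\geqslant0$.

\subsection{Simple observations}\label{ss:obs}
In this subsection the balls are standard.

(1) If $x,y\in X_j$, $z\in X_i$ and $Q_ix=y+z$, then $v=x-y=P_ix+z$ lies in
$X_i\cap X_j$. Hence \eqref{eq:H} with $\beta_{ij}=1$ is the same as \eqref{eq:new}.
For a pair with $X_i\cap X_j=\{0\}$ it is the same as \eqref{eq:old}.

(2) Let $X$ be a Hilbert space, let the $P_i$ be orthogonal, and let $P_{ij}$ be the
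orthogonal projection onto $X_i\cap X_j$. Taking $v=P_{ij}x$ gives \eqref{eq:new} with
$\eps_{ij}=\|P_iP_j-P_{ij}\|$. This number is the cosine of the Friedrichs angle
between $X_i$ and $X_j$.

\subsection{Known results}\label{ss:known}
Besides Theorem A, the closest results for arbitrary $n$ are the following.
\begin{enumerate}
\item (LaVergne \cite{L79}, Svensson \cite{S87}; see \cite[Subsection 2.2]{F16}.)
The sum is complemented if $P_iP_j$ is strictly singular for all $i>j$.
For $n=2$, Gonz\'alez \cite{G94} allows $P_2P_1$ to be inessential.
\item (Kassabov \cite[Theorem 1.2]{K11}, applied to the spaces $X_i^\perp$;
see also \cite{F20}.)
In a Hilbert space the sum is closed if the matrix of Friedrichs cosines has $r(E)<1$.
\item (Feshchenko \cite{F13}.) In a Hilbert space the sum is closed if $r(E)<1$,
where $\eps_{ij}$ is the essential norm of the product $P_iP_j$ of orthogonal
projections. Here the intersections must be finite dimensional.
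\item (Oppenheim \cite{O18}.) Let $X$ be a Banach space. Suppose that there are
projections $Q_{ij}=Q_{ji}$ onto $\Ran Q_i\cap\Ran Q_j$ with
\begin{equation}\label{eq:Opp}
Q_{ij}Q_i=Q_{ij},\qquad \|Q_iQ_j-Q_{ij}\|\leqslant\gamma<1,\qquad\|Q_i\|\leqslant b .
\end{equation}
If $b<1+1/(n-1)$ and $\gamma$ is small, then the powers of $(Q_1+\dots+Q_n)/n$
converge in norm to a projection onto $\bigcap_i\Ran Q_i$. For $b=1$ the requirement
is $2(n-1)\gamma(2+\gamma)<1-\gamma$, a threshold asymptotic to $1/(4n)$.
Cyclic products are treated there under an additional consistency assumption.
\end{enumerate}

\subsection{Our result}
Define nonnegative $n\times n$ matrices $M_1,\dots,M_n$ by
\[
(M_ia)_i=\sum_{j\neq i}\eps_{ij}a_j,\qquad (M_ia)_j=\beta_{ij}a_j\quad(j\neq i).
\]
The role of $r(E)<1$ will be played by the condition
\begin{equation}\tag{C}\label{eq:C}
r(M_{i_1}\cdots M_{i_l})<1\quad\text{for some }i_1,\dots,i_l .
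\end{equation}

\begin{lemma}\label{l:C}
\begin{enumerate}
\item If all $\beta_{ij}=1$, then \eqref{eq:C} is equivalent to $r(E)<1$.
\item If all $\beta_{ij}=\beta$ and all $\eps_{ij}=\eps$, then \eqref{eq:C} is
equivalent to $\eps(1+\beta+\dots+\beta^{n-2})<1$.
\end{enumerate}
In both cases one can use the product of $M_1,\dots,M_n$, taken in any order.
\end{lemma}

\begin{theorem}\label{t:main}
Assume \eqref{eq:H} and \eqref{eq:C}, and put $T=Q_{i_1}\cdots Q_{i_l}$.
\begin{enumerate}
\item The sum $X_1+\dots+X_n$ is complemented in $X$. The operators $I-T^N$ converge
in norm, geometrically fast, to the projection onto the sum along $\ker(I-T)$.
\item If $x_j\in X_j$ and $x_1+\dots+x_n=0$, then there are
$x_{ij}=-x_{ji}\in X_i\cap X_j$ such that $x_j=\sum_{i\neq j}x_{ij}$ for all $j$.
\end{enumerate}
In particular, the sum is complemented if \eqref{eq:new} holds and $r(E)<1$.
\end{theorem}

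Part (2) says that the pairwise intersections are the only source of linear
dependence.

The idea of following one coefficient per index while projections are applied one at
a time comes from Dobrushin's uniqueness theorem for Gibbs measures \cite{D70}.
For $\beta_{ij}=1$, matrices of the form $M_i$ are used in the study of systematic
scan dynamics \cite{DGJ09}.

\begin{example}
Assume \eqref{eq:Opp} with an arbitrary $b\geqslant1$. For $x\in X_j$ with
$\|x\|\leqslant1$ put $u_0=Q_ix$, $u_1=Q_ju_0$, $u_2=Q_iu_1$, and so on.
The operator $Q_{ij}$ annihilates $x$ and all $u_k$, so $\|u_k\|\leqslant\gamma^k$ for
$k\geqslant1$. In the series $Q_ix=\sum_{k\geqslant0}(u_k-u_{k+1})$ the even terms lie
in $X_j$ and the odd terms in $X_i$. This gives \eqref{eq:H} with
$\eps=\gamma/(1-\gamma)$ and $\beta=b+\eps$.

Hence, if $\eps(1+\dots+\beta^{n-2})<1$, then $(Q_n\cdots Q_1)^N$ converges in norm to
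a projection $R$ with kernel $Y$. The same argument for the adjoints gives
$R^*P_i^*=0$, so $\Ran R=\bigcap_i\Ran Q_i$. Compared with \cite{O18}, every $b$ is
allowed and no consistency assumption is needed. For $b=1$ the condition is
$\gamma<1-2^{-1/(n-1)}$, a threshold asymptotic to $(\ln2)/n$.
\end{example}

\begin{remark}\label{r:red}
If $E$ is reducible, the sum is complemented as soon as \eqref{eq:C} holds for each
irreducible diagonal block separately. Indeed, split the indices into groups
$\sigma,\sigma'$ with $\eps_{ij}=0$ for $i\in\sigma'$, $j\in\sigma$. Suppose
inductively that $I-R$ and $I-R'$ are projections onto the sums over $\sigma$ and
$\sigma'$, where $R$ and $R'$ are limits of products of the corresponding $Q_i$.
Then $R'X_j\subset X_j$ for $j\in\sigma$, so $RR'$ vanishes on $Y$. Thus
$I-RR'=(I-R')+(I-R)R'$ is a projection onto $Y$.
\end{remark}

\subsection{A rate of convergence}
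Let $m$ be the maximum, over $j$, of the number of $i\neq j$ with
$X_i\cap X_j\neq\{0\}$. Let $\pi$ be the vector with coordinates $\|P_i\|$.

\begin{theorem}\label{t:rate}
Assume \eqref{eq:new} and $r(E)<1$, and let $0<\tau\leqslant1/(m+1)$. Then $\ker A$ is
a complement of $Y$, and the projection $P$ onto $Y$ along $\ker A$ satisfies
\begin{equation}\label{eq:rate}
\|I-(I-\tau A)^N-P\|\leqslant\bigl|((1-\tau)I+\tau E)^N(I-E)^{-1}\pi\bigr|,
\qquad N\geqslant0 .
\end{equation}
For every $E$ with $r(E)<1$ there is a system for which equality holds for all $N$.
\end{theorem}

Under the hypotheses of Theorem A we have $m=0$, so $\tau=1$ is allowed.
Theorem \ref{t:main}(2) gives linear independence, whence
$\ker A=\bigcap_i\ker P_i$. This recovers the whole positive part of Theorem A.

\subsection{Compact and inessential perturbations}
An operator $K:V\to V'$ is \emph{inessential} if $I-UK$ is Fredholm for all
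$U:V'\to V$. Such operators form an operator ideal which contains the strictly
singular operators, and in particular the compact ones \cite[Chapter 7]{A04}.
Write $\|\cdot\|_{\rm in}$ for the distance to this ideal.

\begin{theorem}\label{t:ess}
Assume \eqref{eq:C}. The sum $X_1+\dots+X_n$ is complemented if, instead of
\eqref{eq:H}, one of the following holds.
\begin{enumerate}
\item There are compact sets $C_i\subset X_i$ such that
$Q_iB_j\subset\beta_{ij}B_j+\eps_{ij}B_i+C_i+C_j$ for all $i\neq j$.
\item For all $i\neq j$ we have $Q_i|_{X_j}=U_{ij}+V_{ij}$, where
$U_{ij}:X_j\to X_j$, $V_{ij}:X_j\to X_i$, $\|U_{ij}\|_{\rm in}\leqslant\beta_{ij}$ and
$\|V_{ij}\|_{\rm in}\leqslant\eps_{ij}$. Here $X_j$ carries the norm with ball $B_j$.
\end{enumerate}
\end{theorem}

The choice $U_{ij}=I$ gives the following statement.

\begin{corollary}\label{c:ess}
If $\|P_i|_{X_j}:X_j\to X_i\|_{\rm in}\leqslant\eps_{ij}$ for $i\ne j$ and $r(E)<1$,
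then the sum is complemented. In particular, this is so if $P_i|_{X_j}$ is
inessential for all $i>j$.
\end{corollary}

This contains item (1) of Subsection \ref{ss:known}. In a Hilbert space take
$U_{ij}=(I-P_{ij})|_{X_j}$. We find that the sum is closed whenever the matrix of
essential norms of $P_iP_j-P_{ij}$ has spectral radius less than $1$. This contains
both items (2) and (3).

\subsection{On the necessity of condition (C)}

\begin{theorem}\label{t:sharp}
Let $E$ be irreducible, and let either all $\beta_{ij}>1$ or all $\beta_{ij}=1$.
Then \eqref{eq:H} implies the complementability of the sum, for all $X$, $P_i$ and
$B_i$, if and only if \eqref{eq:C} holds. If all $\beta_{ij}>1$ and \eqref{eq:C} fails,
then there is a system satisfying \eqref{eq:H} whose sum is not closed.
\end{theorem}

For reducible $E$ the exact criterion is therefore that every irreducible block
satisfy \eqref{eq:C}: use Remark \ref{r:red} in one direction, and add zero subspaces
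in the other. If only some of the $\beta_{ij}$ equal $1$, the theorem gives a
counterexample after an arbitrarily small increase of these numbers. We do not know
whether this increase can be avoided.

For $\beta_{ij}>1$ our proof uses nonstandard balls. The next example shows that,
even for standard balls and projections of norm one, the condition $r(E)<1$ does not
tolerate any $\beta>1$.

\begin{example}
Let $n\geqslant3$ and $0<\delta\leqslant1$. Consider the $\ell_1$-space with basis
$g_\sigma$, $\sigma\subset\{1,\dots,n-1\}$. For $i<n$ put $P_ig_\sigma=g_\sigma$ if
$i\in\sigma$, and $P_ig_\sigma=\delta g_{\sigma\cup\{i\}}$ otherwise. These projections
commute, $\|P_i\|=1$ and $\|Q_i\|=1+\delta$. For $k\geqslant1$ let $P_n$ be a norm one
projection onto the line spanned by
\[
v_k=\frac1k\,g_\emptyset+\sum_{\sigma\neq\emptyset}(-\delta)^{\#\sigma}g_\sigma .
\]
We have $\|v_k\|\geqslant(1+\delta)^{n-1}-1$ and $P_iv_k=-(1-1/k)\delta g_{\{i\}}$ for
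$i<n$.

Take the $\ell_1$-sum of these systems over $k$. Then \eqref{eq:H} holds for standard
balls with all $\beta_{ij}=1+\delta$ and, for $i,j<n$,
\[
\eps_{ij}=0,\qquad\eps_{ni}=1,\qquad\eps_{in}=\frac{\delta}{(1+\delta)^{n-1}-1}.
\]
Thus $r(E)^2=(n-1)\eps_{1n}<1$, and $r(E)\to0$ as $n\to\infty$. The sum contains every
finitely supported sequence, so it is dense. The $g_\emptyset$-coordinates $c_k$ of
any of its elements satisfy $\sum_k k|c_k|<\infty$, so it is not closed.
\end{example}

\subsection{Proof of Lemma \ref{l:C}}\label{ss:p0}
We use the fact that a nonnegative matrix $W$ has $r(W)\leqslant\alpha$ if
$Ww\leqslant\alpha w$ for a vector $w$ with positive coordinates. By relabelling, it is
enough to consider the order $M_n\cdots M_1$.

(1) If $r(E)<1$, then $w=(I-E)^{-1}\one$ is positive and $Ew\leqslant\alpha w$ for some
$\alpha<1$. Applied to a vector $0\leqslant a\leqslant w$, the matrix $M_i$ makes the
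$i$th coordinate at most $\alpha w_i$ and keeps the others. So
$M_n\cdots M_1w\leqslant\alpha w$. If $r(E)\geqslant1$, a nonnegative eigenvector $w$
for $r(E)$ satisfies $M_iw\geqslant w$ for all $i$, and \eqref{eq:C} fails.

(2) If the inequality holds, choose $\rho\in(0,1)$ with
$\eps\sum_{k=0}^{n-2}(\beta/\rho)^k\leqslant\rho$ and put $w_j=(\beta/\rho)^{n-j}$.
Then $M_1w\leqslant\rho w'$, where $w'$ is the cyclic shift of $w$ with largest
coordinate $w'_2$. Continuing, we get $M_n\cdots M_1w\leqslant\rho^nw$.

If the inequality fails, consider the vectors whose increasing rearrangement
dominates $(1,\beta,\dots,\beta^{n-1})$. Any $n-1$ coordinates of such a vector,
rearranged, dominate $(1,\dots,\beta^{n-2})$. Hence each $M_i$ preserves this set of
vectors, and \eqref{eq:C} fails. \qed

\subsection{Proof of Theorems \ref{t:main} and \ref{t:rate}}
As in \cite{F16}, consider $Z=X_1\times\dots\times X_n$ and the sum operator
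$S:Z\to Y$. Since $S$ need not be injective, we work on $Y$ with the quotient norm
\[
\|y\|_Y=\inf\Bigl\{\sum_j\|x_j\|\ :\ x_j\in X_j,\ \sum_jx_j=y\Bigr\}.
\]
This makes $Y$ a Banach space continuously embedded in $X$. Each $P_i$ is bounded
from $X$ to $Y$. Hence so is $I-T$, whenever $T$ is a product of the $Q_i$ or
$T=I-\tau A$.

For $a\geqslant0$ put $B(a)=a_1B_1+\dots+a_nB_n$. The set $B(\one)$ is a bounded
neighbourhood of zero in $Y$. Suppose that $T$ is as above and
\begin{equation}\label{eq:dom}
TB(a)\subset B(Wa)\quad\text{for all }a\geqslant0,
\end{equation}
where $W$ is a nonnegative matrix with $r(W)<1$. Then $\|T^N\|_{Y\to Y}\to0$
geometrically. Therefore $I-T^N=\sum_{k<N}T^k(I-T)$ converges geometrically, in the
norm of operators from $X$ to $Y$, to
\[
P=(I-T|_Y)^{-1}(I-T).
\]
This operator is bounded on $X$, takes values in $Y$, is the identity on $Y$, and has
kernel $\ker(I-T)$.

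\emph{Theorem \ref{t:main}(1).} By \eqref{eq:H} and $Q_iB_i=\{0\}$ we have
$Q_iB(a)\subset B(M_ia)$. So \eqref{eq:dom} holds with $W=M_{i_1}\cdots M_{i_l}$.

\emph{Theorem \ref{t:main}(2).} Let $x_j\in a_jB_j$ and $\sum_jx_j=0$. Fix $i$.
For $j\neq i$ write $Q_ix_j=y_j+z_j$ with $y_j\in\beta_{ij}a_jB_j$ and
$z_j\in\eps_{ij}a_jB_i$, and put $y_i=\sum_{j\neq i}z_j$. Then $y_j\in(M_ia)_jB_j$ for
all $j$, and $\sum_jy_j=Q_i\sum_jx_j=0$. Moreover,
\[
x_j-y_j=P_ix_j+z_j\in X_i\cap X_j\quad(j\neq i),\qquad
x_i-y_i=-\sum_{j\neq i}(x_j-y_j).
\]
So the tuple $(x_j-y_j)_j$ has the required form, with terms of norm $O(|a|)$.
Repeat this step on $(y_j)_j$, letting $i$ run periodically through $i_l,\dots,i_1$.
The successive vectors $a$ tend to zero geometrically. The intersections are closed,
so summing the differences gives the elements $x_{ij}$.

\emph{Theorem \ref{t:rate}.} Let $T=I-\tau A$ and $x\in B_j$. For $i\neq j$ write
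$Q_ix=y_i+z_i$ with $y_i\in B_j$ and $z_i\in\eps_{ij}B_i$. The set $J$ of those
$i\neq j$ with $y_i\neq x$ has at most $m$ elements, by observation (1) of
Subsection \ref{ss:obs}. Hence
\[
Tx=(1-\tau-\tau\,\#J)x+\tau\sum_{i\in J}y_i+\tau\sum_{i\neq j}z_i
\in(1-\tau)B_j+\tau\sum_{i\neq j}\eps_{ij}B_i .
\]
Thus \eqref{eq:dom} holds with $W=(1-\tau)I+\tau E$, and $r(W)<1$. The operator $I-T$
maps the unit ball of $X$ into $B(\tau\pi)$, so
\[
\|P-(I-T^N)\|\leqslant\sum_{k\geqslant N}\|T^k(I-T)\|
\leqslant\sum_{k\geqslant N}\tau|W^k\pi|=|W^N(I-E)^{-1}\pi| .
\]

For equality, take $X=\ell_1^{n+1}$ with basis $g_0,\dots,g_n$ and numbers
$\pi_i\geqslant\max(1,\max_j\eps_{ij})$. Put $P_ig_0=\pi_ig_i$, $P_ig_i=g_i$, and
$P_ig_j=-\eps_{ij}g_i$ for $j\neq0,i$. Then $\|P_i\|=\pi_i$ and $T|_Y=W$. Therefore
$(P-I+T^N)g_0$ has coordinates $W^N(I-E)^{-1}\pi$. \qed

\subsection{Proof of Theorem \ref{t:ess}}
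Keep the Banach space $Y$, and put $T=Q_{i_1}\cdots Q_{i_l}$,
$W=M_{i_1}\cdots M_{i_l}$. We first show that, after replacing $T$ by a power if
necessary,
\begin{equation}\label{eq:codim}
(I-sT)Y\text{ has finite codimension in }Y\text{ for all }s\in[0,1].
\end{equation}

In case (1), induction shows that $T^NB(\one)$ lies in the sum of $B(W^N\one)$ and a
compact subset of $Y$. Pass to a power of $T$ and take a finite net of the compact
set. We obtain $TB_Y\subset\frac12B_Y+F$, where $B_Y$ is the unit ball of $Y$ and $F$
is a finite dimensional subspace. Given $y_0\in Y$, choose successively
$y_{k+1}\in sTy_k+F$ with $\|y_{k+1}\|_Y\leqslant\frac12\|y_k\|_Y$. Then
$y_0-(I-sT)\sum_ky_k\in F$, which proves \eqref{eq:codim}.

In case (2), increase all $\beta_{ij},\eps_{ij}$ slightly, keeping $r(W)<1$. Define
$L_i:Z\to Z$ by
\[
(L_iz)_i=\sum_{j\neq i}V_{ij}z_j,\qquad (L_iz)_j=U_{ij}z_j\quad(j\neq i).
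\]
Then $SL_i=Q_iS$. Up to an inessential operator, the norms of the blocks of $L_i$ are
bounded by the entries of $M_i$. So $L=L_{i_1}\cdots L_{i_l}$ equals $L'+K$, where $K$
is inessential and $\|(L')^N\|\to0$. As $I-sL'$ is invertible, $I-sL$ is Fredholm.
Now \eqref{eq:codim} follows from $(I-sT)S=S(I-sL)$.

An operator whose range has finite codimension is semi-Fredholm, and the index,
finite or infinite, is locally constant on semi-Fredholm operators
\cite[Theorem IV.5.17]{Kato}. By \eqref{eq:codim}, $I-T$ is Fredholm on $Y$. Choose
$U:Y\to Y$ such that $G=I-U(I-T)|_Y$ has finite rank.

Since $U(I-T):X\to Y$ is bounded, the norms of $X$ and $Y$ are equivalent on $\ker G$.
So $\ker G$ is closed in $X$, and so is its finite dimensional extension $Y$. The two
norms are then equivalent on $Y$. By the Hahn--Banach theorem $G$ extends to an
operator $\widetilde G:X\to Y$, and $U(I-T)+\widetilde G$ is a projection onto $Y$. \qed

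\subsection{Proof of Theorem \ref{t:sharp}}\label{ss:p3}
Sufficiency is Theorem \ref{t:main}. If all $\beta_{ij}=1$, necessity follows from
Lemma \ref{l:C} and Theorem A. So assume that $\lambda=\min\beta_{ij}>1$ and that
\eqref{eq:C} fails.

In this proof vectors are nonnegative rows, and $u_1,\dots,u_n$ are the coordinate
rows. We have
\[
(bM_i)_i=0,\qquad(bM_i)_j=\beta_{ij}b_j+\eps_{ij}b_i\quad(j\neq i).
\]
Put $f(b)=\inf_W|bW|$, where $W$ runs over all products of the $M_i$, including $I$.
This is the standard construction of an antinorm \cite[Section 6]{GP13}. The function
$f$ is monotone and positively homogeneous, and $f(bM_i)\geqslant f(b)$. Also
$f(\one)\geqslant1$, because $|\one W|\geqslant r(W)$.

The function $f$ is continuous. It is upper semicontinuous as an infimum of linear
functions. It is lower semicontinuous because $b^{(k)}\to b$ implies
$b^{(k)}\geqslant(1-o(1))b$.

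\textbf{1.} \emph{We claim that $f(u_k)>0$ for all $k$.}
Suppose not. For each $\eta\in(0,1)$ choose $k$ and a word $i_1\dots i_l$ with
$|u_kM_{i_1}\cdots M_{i_l}|<\eta$, with $l$ minimal over all such choices. Put
$b^{(s)}=u_kM_{i_1}\cdots M_{i_s}$. For $1\leqslant s\leqslant l$ minimality gives:
\begin{itemize}
\item[(a)] $b^{(s-1)}_{i_s}>0$. Otherwise $b^{(s)}\geqslant b^{(s-1)}$, and the letter
$i_s$ could be deleted.
\item[(b)] All coordinates of $b^{(s)}$ are less than $1$. Otherwise the first $s$
letters could be deleted, after changing $k$.
\end{itemize}
No row of $E$ vanishes, so $b\neq0$ implies $bM_i\neq0$. Hence $l\to\infty$ as
$\eta\to0$. A diagonal argument yields an index $k$ and an infinite word such that
each initial segment begins a chosen word, with this $k$, for arbitrarily small
$\eta$. The infinite word satisfies (a) and (b), and $f(u_kU)=0$ for the product $U$
of any initial segment.

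A positive coordinate $j$ grows by a factor at least $\lambda$ at each step until the
letter $j$ occurs. By (b), this letter does occur. By (a), an occurrence of $i$ makes
coordinate $j$ positive whenever $\eps_{ij}>0$. As $E$ is irreducible, some initial
segment contains all letters. Let $U$ be its product.

By (a), in each of the rows $u_kU$ and $\one U$, coordinate $j$ is positive exactly
when a letter $i$ with $\eps_{ij}>0$ occurs after the last $j$ of the segment. Thus
$\one U\leqslant Cu_kU$ for some $C$. This gives the contradiction
$1\leqslant f(\one)\leqslant f(\one U)\leqslant Cf(u_kU)=0$.

\textbf{2.} \emph{Idempotent maps.}
Choose $L\geqslant1$ with $Lf(u_k)\geqslant1$ for all $k$. Let $[b]$ be the row with
coordinates $\min(b_j,L)$. Then $f(b)\geqslant1$ implies $f([b])\geqslant1$.
Choose $\kappa\in(0,1)$ such that $|f(b)-f(b')|\leqslant1-1/\lambda$ whenever
$b,b'\in[0,L]^n$ and $|b-b'|\leqslant\kappa$. Let $\kappa'$ be the least of $\kappa$ and
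the positive numbers among the $\kappa\eps_{ij}$. The set
\[
\Gamma=\{b\in(\{0\}\cup[\kappa',L])^n: f(b)\geqslant1\}
\]
contains $\one$ and does not contain $0$. For $b\in\Gamma$ put
\[
q_i(b)=\begin{cases}
b,&b_i=0,\\
[\lambda(b-b_iu_i)],&0<b_i<\kappa,\\
[bM_i],&b_i\geqslant\kappa .
\end{cases}
\]
In the second case $f(b-b_iu_i)\geqslant1/\lambda$. In the third case the nonzero
coordinates of $bM_i$ are at least $\kappa'$. So $q_i$ maps $\Gamma$ into itself.
In all cases $q_i(b)\leqslant bM_i$. In particular, $q_i$ is a retraction of $\Gamma$
onto $\{b\in\Gamma:b_i=0\}$.

\textbf{3.} \emph{The space.}
On $H=\ell_\infty(\Gamma)$ define the projections $Q_ix=x\circ q_i$. The kernel $H_i$
of $Q_i$ consists of the functions vanishing where $b_i=0$. The set
$D_i=\{x:|x(b)|\leqslant b_i\text{ for all }b\}$ is the unit ball of an equivalent norm
on $H_i$. If $x\in D_j$, then
\[
|(Q_ix)(b)|\leqslant q_i(b)_j\leqslant\beta_{ij}b_j+\eps_{ij}b_i .
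\]
Splitting $Q_ix$ pointwise, we get $Q_iD_j\subset\beta_{ij}D_j+\eps_{ij}D_i$.

Let $w$ be the constant function $1$. Then $Q_iw=w$ for all $i$, and
$w\in H_1+\dots+H_n$ because $0\notin\Gamma$. For $k\geqslant1$ put
$\|x\|_{(k)}=\dist(x,\mathbb Kw)+\|x\|_\infty/k$. We have
\[
\|x\|_{(k)}\leqslant2\|x\|_\infty,\qquad\|x-Q_ix\|_\infty\leqslant2\|x\|_{(k)} .
\]
So the $Q_i$ are uniformly bounded in these norms, and the norms are uniformly
equivalent to $\|\cdot\|_\infty$ on each $H_i$.

Let $X$ be the $\ell_\infty$-sum of the spaces $(H,\|\cdot\|_{(k)})$. Let $P_i=I-Q_i$
act coordinatewise, and let $B_i=\prod_kD_i$. Then \eqref{eq:H} holds. Every
$(x_k)\in Y$ has $\sup_k\|x_k\|_\infty<\infty$, so $(\sqrt k\,w)_k\notin Y$. But
$\|\sqrt k\,w\|_{(k)}\to0$, so this sequence is the limit of its finite truncations,
which lie in $Y$. Hence $Y$ is not closed. \qed

\section{Sums of marginal subspaces}\label{s:marg}

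\subsection{Definitions}
Let $(\Omega,\F,\mu)$ be a probability space, with expectation $\Ex$, and let
$\F_1,\dots,\F_n$ be sub-$\sigma$-algebras. The marginal subspace $L^p(\F_i)$ consists
of the elements of $L^p(\F)$ with an $\F_i$-measurable representative, and $L^p_0(\F_i)$
is its mean zero part. Let $\psi'(\F_i,\F_j)$ be the largest $c$ such that
$\mu(G\cap G')\geqslant c\mu(G)\mu(G')$ for all $G\in\F_i$, $G'\in\F_j$.

\subsection{Formulation of the problem}
In this section $E=(e_{ij})$ is a symmetric matrix with zero diagonal and entries in
$[0,1]$. Call $E$ \emph{$p$-admissible} if the inequalities
\begin{equation}\label{eq:psi}
\psi'(\F_i,\F_j)\geqslant1-e_{ij},\qquad i\neq j,
\end{equation}
always imply that $L^p(\F_1)+\dots+L^p(\F_n)$ is complemented in $L^p(\F)$.
Using the spaces $L^p_0(\F_i)$ instead gives the same notion.

By \cite[Theorem 3.1]{F16}, which extends a result of Bickel, Ritov and Wellner
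\cite{BRW91}, the matrix $E$ is $p$-admissible if $r(E)<1$. The conjecture of
\cite[Subsection 3.4]{F16} asserts that whenever $r(E)=1$ there is a system with
equality in \eqref{eq:psi} whose sum is not closed for any $p$.

\subsection{Results}
Consider the sets $\sigma\subset\{1,\dots,n\}$ such that
\begin{equation}\label{eq:core}
\sum_{j\in\sigma}e_{ij}\geqslant1\quad\text{for every }i\in\sigma .
\end{equation}
Their union also satisfies \eqref{eq:core}. By analogy with the cores of a graph, we
call it the \emph{core} of $E$. It is what remains after repeatedly deleting an index
whose row sum, over the indices still present, is less than $1$.

\begin{theorem}\label{t:marg}
\begin{enumerate}
\item For $1\leqslant p<\infty$, the matrix $E$ is $p$-admissible if and only if its
core is empty.
\item The matrix $E$ is $\infty$-admissible if and only if all $e_{ij}<1$ and its core
has at most three elements.
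\end{enumerate}
If $E$ is not $p$-admissible, then there is a system satisfying \eqref{eq:psi} whose
sum is not closed in $L^p(\F)$.
\end{theorem}

A nonempty core forces $r(E)\geqslant1$, but the converse is false. Let
$e_{1j}=e_{j1}=e<1$ for $j\geqslant2$, and let the other entries vanish. The core is
empty, while $r(E)=e\sqrt{n-1}$. Taking $e=1/\sqrt{n-1}$ disproves the conjecture for
every $n\geqslant3$.

\subsection{Proof of sufficiency in Theorem \ref{t:marg}}
Number the indices so that the core comes first and the others follow in the reverse
order of deletion. Then $\delta_i=1-\sum_{j<i}e_{ij}>0$ for each $i$ outside the core.
We shall use weighted conditional expectations as projections.

\textbf{1.} As in \cite[proof of Lemma 3.1]{F16}, let $\nu$ be the image of $\mu$ on
$\F_i\otimes\F_j$ under $\omega\mapsto(\omega,\omega)$. By \eqref{eq:psi} and the
monotone class theorem, $\nu\geqslant(1-e_{ij})\,\mu|_{\F_i}\otimes\mu|_{\F_j}$.
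Let $g$, with $0\leqslant g\leqslant1$, be the density of the right side with respect
to $\nu$. Put $h_{ij}(\omega)=g(\omega,\omega)$. For $G\in\F_i$ and $\eta\in L^1(\F_j)$
we have $\Ex(1_Gh_{ij}\eta)=(1-e_{ij})\mu(G)\Ex\eta$. That is,
\begin{equation}\label{eq:h}
\Ex(h_{ij}\eta\mid\F_i)=(1-e_{ij})\Ex\eta .
\end{equation}

For $i$ outside the core put $h_i=\prod_{j<i}h_{ij}$. Since
$h_i\geqslant1-\sum_{j<i}(1-h_{ij})$, equation \eqref{eq:h} gives
$\Ex(h_i\mid\F_i)\geqslant\delta_i$. Therefore
\[
P_i\xi=\frac{\Ex(h_i\xi\mid\F_i)}{\Ex(h_i\mid\F_i)}
\]
is a bounded projection onto $X_i=L^p(\F_i)$. For $j<i$ we have $h_i\leqslant h_{ij}$,
so \eqref{eq:h} also gives
\begin{equation}\label{eq:smooth}
\|P_i\eta\|_\infty\leqslant\|\eta\|_1/\delta_i,\qquad\eta\in L^1(\F_j).
\end{equation}

\textbf{2.} We check that $K=P_i|_{X_j}$ is inessential for such $i$ and $j<i$.
The spaces $L^1$ and $L^\infty$ have the Dunford--Pettis property: a weakly compact
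operator defined on them maps weakly compact sets to norm compact sets
\cite[Section 5.4]{AK06}.

Let $1<p<\infty$. By \eqref{eq:smooth}, $K$ extends to an operator
$L^1(\F_j)\to L^p(\F_i)$, which is weakly compact by reflexivity. The unit ball of
$X_j$ is weakly compact in $L^1(\F_j)$, so $K$ is compact.

Let $p=1$ or $p=\infty$. By \eqref{eq:smooth}, $K$ factors through an $L^2$-space.
So for every $U:X_i\to X_j$ the operator $UK$ is weakly compact. Then $(UK)^2$ is
compact, and $I-UK$ is Fredholm.

If the core is empty, Corollary \ref{c:ess} finishes the proof for all $p$.

\textbf{3.} It remains to treat $p=\infty$ with all $e_{ij}<1$ and a nonempty core of
at most three elements. By \eqref{eq:core} the core is then $\{1,2,3\}$.
Let $f_i\in L^\infty(\F_i)$ be real and put $f=f_1+f_2+f_3$. Write $\osc$ for the
essential supremum minus the essential infimum.

Non-null sets from $\F_i$ and $\F_j$, $i\ne j$, have a non-null intersection. Hence
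$\osc(f_i+f_j)=\osc f_i+\osc f_j$, and so
\[
\osc f_1+\osc f_2\leqslant\osc f+\osc f_3,\qquad
\osc f_1+\osc f_3\leqslant\osc f+\osc f_2 .
\]
Adding gives $\osc f_1\leqslant\osc f$, and likewise for $f_2$ and $f_3$. In the complex
case we apply this to real and imaginary parts.

Thus $X_0=X_1+X_2+X_3$ is the topological direct sum of $L^\infty(\F_1)$,
$L_0^\infty(\F_2)$ and $L_0^\infty(\F_3)$. Each summand is complemented in
$L^\infty(\F)$, which is an injective Banach space \cite[Section 4.3]{AK06}. So $X_0$ is
injective, hence complemented. By Step 2, $P_i|_{X_0}$ is inessential for $i>3$.
If $n>3$, apply Corollary \ref{c:ess} to $X_0,X_4,\dots,X_n$. \qed

\subsection{Proof of necessity for $p<\infty$}
Indices can be discarded by giving them the trivial $\sigma$-algebra. So we assume
that $d_i=\sum_je_{ij}\geqslant1$ for all $i$.

Here and in the next subsection, $\F_i$ will be generated by an integer valued
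variable $\xi_i$. It suffices to check \eqref{eq:psi} on the events $\{\xi_i=u\}$ and
$\{\xi_j=v\}$. We shall also arrange that $f_1+\dots+f_n=0$, with $f_i\in L^p(\F_i)$,
only when all $f_i$ are constant. If the sum were closed, the open mapping theorem
would then give
\begin{equation}\label{eq:open}
\|f_1-\Ex f_1\|_p\leqslant C\|f_1+\dots+f_n\|_p,\qquad f_i\in L^p(\F_i).
\end{equation}

\textbf{1.} For $0<\theta<1$ put
\[
D=2\sum_id_i,\qquad q_i=\theta d_i/D,\qquad b_{ij}=e_{ij}\theta(1-\theta)/D .
\]
Define a random vector $\zeta\in\{0,\pm1\}^n$ with at most two nonzero coordinates.
Each vector with support $\{i\}$ gets mass $2q_i^2$. Each vector with support $\{i,j\}$
gets mass $q_iq_j$ if its two signs agree, and $q_iq_j+b_{ij}$ if they differ.
For $s=\pm1$ the total mass of $\{\zeta_i=s\}$ is
\[
2q_i\sum_jq_j+\sum_{j\ne i}b_{ij}=\theta q_i+(1-\theta)q_i=q_i .
\]
So the mass used is at most $\theta$, and we give the rest to $0$. Then
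\begin{equation}\label{eq:rare}
\mu(\zeta\neq0)\leqslant\theta,\qquad\mu(\zeta_1+\dots+\zeta_n\neq0)\leqslant\theta^2 .
\end{equation}
Since $d_i\geqslant1$, we have $b_{ij}\leqslant e_{ij}q_i(1-2q_j)$. So for $s,s'=\pm1$,
\begin{align*}
\mu(\zeta_i=s,\zeta_j=s')&\geqslant q_iq_j,\\
\mu(\zeta_i=s,\zeta_j=0)&=q_i(1-2q_j)-b_{ij}\geqslant(1-e_{ij})q_i(1-2q_j),\\
\mu(\zeta_i=0,\zeta_j=0)&=(1-2q_i)(1-2q_j)+2b_{ij}.
\end{align*}
Thus the ratio of a joint probability to the product of the marginal ones is always
at least $1-e_{ij}$, and at $(0,0)$ it is at least $1$.

\textbf{2.} Take independent vectors $\zeta^{(k)}$, $k\geqslant1$, of this kind with
$\theta=2^{-k}$. Almost surely only finitely many are nonzero. Put
$\xi_i=k\zeta_i^{(k)}$ for the largest $k$ with $\zeta_i^{(k)}\neq0$, and $\xi_i=0$ if
there is no such $k$.

The event $\{\xi_i=u\}$ prescribes $\zeta^{(k)}_i$ for $k\geqslant|u|$ and nothing else.
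So the ratio for $\{\xi_i=u\}$ and $\{\xi_j=v\}$ is a product over $k$. Put
$k_0=\max(|u|,|v|)$. The factors with $k>k_0$ are at least $1$, those with $k<k_0$
equal $1$, and the one with $k=k_0$, if present, is at least $1-e_{ij}$. This proves
\eqref{eq:psi}.

Every integer vector with at most one nonzero coordinate is taken by
$(\xi_1,\dots,\xi_n)$ with positive probability. So $\sum_if_i=0$ forces the $f_i$ to
be constant.

Now let $f_i=\sgn(\xi_i)1_{\{|\xi_i|=k\}}$. Then $\Ex f_1=0$ and
$\|f_1\|_p^p\geqslant2^{-k}/D$. The sum $\sum_if_i$ is bounded by $2$. It vanishes
unless $\sum_i\zeta_i^{(k)}\neq0$, or both $\zeta^{(k)}$ and some $\zeta^{(l)}$ with
$l>k$ are nonzero. By \eqref{eq:rare}, $\|\sum_if_i\|_p^p\leqslant2^{p+1}4^{-k}$.
Letting $k\to\infty$, we see that \eqref{eq:open} fails. \qed

\subsection{Proof of necessity for $p=\infty$}
Put $\varphi_N(u)=\max(-1,\min(1,u/N))$ and $f_i=\varphi_N(\xi_i)$.

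Suppose first that some entry equals $1$, say $e_{12}=1$, and discard the other
indices. Take $\Omega=\{1,2,\dots\}$ with positive masses, $\xi_1(k)=\lfloor k/2\rfloor$
and $\xi_2(k)=-\lceil k/2\rceil$. The two marginal subspaces share only the constants.
We have $\osc f_1=1$ and $\|f_1+f_2\|_\infty\leqslant1/N$, so \eqref{eq:open} fails.

In the remaining case we may assume that $n\geqslant4$, all $e_{ij}<1$ and all
$d_i\geqslant1$. Let $\theta>0$ be small. The constants in $O(\cdot)$ depend only on
$E$. For an integer $u\neq0$ put
\[
m(u)=\theta^{|u|},\qquad u^*=-u+\sgn u,\qquad\hat u=-u-\sgn u .
\]
Thus $\hat u$ is the unique $v$ with $v^*=u$. Put $m(0)=1-\sum_{u\neq0}m(u)$.

Let $[i,j,u]\in\mathbb Z^n$ have $u$ in place $i$, $u^*$ in place $j$, and zeros
elsewhere. We call it a \emph{block}. We shall construct $\xi=(\xi_1,\dots,\xi_n)$ so
that each $\xi_i$ has law $m$ and each value of $\xi$ is a sum of at most two blocks
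on disjoint pairs of places. Then $\Ex f_1=0$, $\|f_1\|_\infty=1$ and
$\|\sum_if_i\|_\infty\leqslant2/N$, so \eqref{eq:open} will fail.

\textbf{1.} \emph{Points with two blocks.}
A \emph{cell} is an unordered pair $c=\{(i,u),(l,v)\}$ with $i\neq l$ and $u,v\neq0$.
Put $m(c)=m(u)m(v)$. For each cell fix a labelling with $|u|\geqslant|v|$. Fix also an
index $j\neq l$ with $e_{ij}>0$, which exists since $e_{il}<1\leqslant d_i$, and an
index $h\notin\{i,j,l\}$. Introduce a point $\omega_c$ with
\[
\xi(\omega_c)=[i,j,u]+[l,h,v].
\]
Call $(i,j,u)$ its \emph{type}. Its \emph{side cells} are those of
\[
\{(i,u),(h,v^*)\},\quad\{(j,u^*),(l,v)\},\quad
\{(j,u^*),(h,v^*)\},\quad\{(l,v),(h,v^*)\}
\]
in which both values are nonzero. Write $c\to c'$ if $c'$ is a side cell of
$\omega_c$.

For a fixed $c'$ we have $\sum_{c\to c'}m(c)=O(\theta)m(c')$. Indeed, in the first
three forms there are $O(1)$ possible cells $c$, each with $m(c)\leqslant\theta m(c')$.
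In the fourth form $c'$ determines $(l,v)$ and $m(c')=\theta^{2|v|-1}$, while the sum
over $i$ and $|u|\geqslant|v|$ is $O(\theta^{2|v|})$.

By a Neumann series in the norm $\sup_c|t(c)|/m(c)$, the equations
\begin{equation}\label{eq:cells}
t(c')+\sum_{c\to c'}t(c)=(1-e_{il})m(c'),\qquad c'=\{(i,u),(l,v)\},
\end{equation}
have a solution with $t(c')=(1-e_{il}+O(\theta))m(c')$. It is positive for small
$\theta$. Give $\omega_c$ the mass $t(c)$.

For $u\neq0$ let $s_i(u)$ be the total mass of the $\omega_c$ whose second block has
$u$ in place $i$. Since $\sum_{v\neq0}m(v)=O(\theta)$, we have $s_i(u)=O(\theta)m(u)$.
For the same reason, the $\omega_c$ of type $(i,j,u)$ have total mass $O(\theta)m(u)$.

\textbf{2.} \emph{Points with one block.}
For $e_{ij}>0$ and $u\neq0$ consider the equations
\begin{equation}\label{eq:y}
y_{ij}(u)+y_{ji}(\hat u)=\frac{e_{ij}}{d_i}\,(m(u)-s_i(u)).
\end{equation}
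As $m(\hat u)=\theta m(u)$, another Neumann series gives a solution
$y_{ij}(u)=(e_{ij}/d_i+O(\theta))m(u)$. Put $y_{ij}=0$ if $e_{ij}=0$.

For each $(i,j,u)$ with $e_{ij}>0$ and $u\ne0$, add one point of that type, at which
$\xi=[i,j,u]$. Choose its mass so that all points of this type together have mass
$y_{ij}(u)$. For small $\theta$ this mass is positive.

Summing \eqref{eq:y} over $j$ shows that $\{\xi_i=u\}$ has mass $m(u)$ for $u\neq0$.
So the total mass used is $O(\theta)$. Give the rest to a point with $\xi=0$.
Each $\xi_i$ now has law $m$.

\textbf{3.} \emph{Verification.}
For $u,v\neq0$, equation \eqref{eq:cells} gives
\[
\mu(\xi_i=u,\xi_j=v)=(1-e_{ij})m(u)m(v)+\rho_{ij}(u,v),
\]
where $\rho_{ij}(u,v)\geqslant0$ is the contribution of the points of types $(i,j,u)$
and $(j,i,\hat u)$. By \eqref{eq:y}, $\sum_{v\neq0}\rho_{ij}(u,v)\leqslant e_{ij}m(u)$.
Subtracting from $\mu(\xi_i=u)=m(u)$, we get
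\[
\mu(\xi_i=u,\xi_j=0)\geqslant(1-e_{ij})m(u)m(0).
\]
With $q=1-m(0)\leqslant1/2$ we also have
\[
\mu(\xi_i=\xi_j=0)\geqslant1-2q+(1-e_{ij})q^2\geqslant(1-e_{ij})m(0)^2 .
\]
This proves \eqref{eq:psi}.

Finally, suppose that $\sum_ig_i(\xi_i)=0$. Comparing the points with $\xi=[i,j,u]$ and
$\xi=0$ gives $g_i(u)-g_i(0)=g_j(0)-g_j(u^*)$. Since $|u^*|=|u|-1$, induction on $|u|$
shows that all $g_i$ are constant. Hence the failure of \eqref{eq:open} implies that
the sum is not closed. \qed

\begin{thebibliography}{99}

\bibitem{A04} P. Aiena,
\textit{Fredholm and Local Spectral Theory, with Applications to Multipliers},
Kluwer, 2004.

\bibitem{AK06} F. Albiac and N.J. Kalton,
\textit{Topics in Banach Space Theory}, Springer, 2006.

\bibitem{BRW91} P.J. Bickel, Y. Ritov and J.A. Wellner,
\textit{Efficient estimation of linear functionals of a probability measure $P$ with
known marginal distributions}, Ann. Statist. 19 (1991), 1316--1346.

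\bibitem{D70} R.L. Dobrushin,
\textit{Prescribing a system of random variables by conditional distributions},
Theory Probab. Appl. 15 (1970), 458--486.

\bibitem{DGJ09} M. Dyer, L.A. Goldberg and M. Jerrum,
\textit{Matrix norms and rapid mixing for spin systems},
Ann. Appl. Probab. 19 (2009), 71--107.

\bibitem{F13} I.S. Feshchenko,
\textit{On the closedness of the sum of ranges of operators $A_k$ with almost compact
products $A_i^*A_j$}, arXiv:1307.1611.

\bibitem{F16} I. Feshchenko,
\textit{When is the sum of complemented subspaces complemented?}, arXiv:1606.08048.

\bibitem{F20} I. Feshchenko,
\textit{When is the sum of closed subspaces of a Hilbert space closed?},
arXiv:2012.08688.

\bibitem{G94} M. Gonz\'alez,
\textit{On essentially incomparable Banach spaces}, Math. Z. 215 (1994), 621--629.

\bibitem{GP13} N. Guglielmi and V. Protasov,
\textit{Exact computation of joint spectral characteristics of linear operators},
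arXiv:1106.3755.

\bibitem{K11} M. Kassabov,
\textit{Subspace arrangements and property T}, arXiv:0911.1983.

\bibitem{Kato} T. Kato,
\textit{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{L79} A. LaVergne,
\textit{Remark on sums of complemented subspaces}, Colloq. Math. 41 (1979), 103--104.

\bibitem{O18} I. Oppenheim,
\textit{Angle criteria for uniform convergence of averaged projections and cyclic or
random products of projections}, arXiv:1605.00220.

\bibitem{S87} L. Svensson,
\textit{Sums of complemented subspaces in locally convex spaces},
Ark. Mat. 25 (1987), 147--153.

\end{thebibliography}
\end{document}
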